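\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\GO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainproposition}[maintheorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title[Manifold submetries beyond normal metrics]{Manifold submetries from naturally reductive and generic homogeneous spaces}
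\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for almost every naturally reductive metric on a compact homogeneous space, all manifold submetries have basic mean curvature and are algebraic. For an explicit class containing all normal metrics and all complex Berger spheres there are no exceptions.

We also show that the fibers are level sets of polynomials for all manifold submetries of almost every geodesic orbit metric, and for all Riemannian submersions of almost every homogeneous metric. In the last statement, polynomials cannot be replaced by eigenfunctions.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{manifold submetry} $\sigma\colon M\to X$ is the quotient map of a partition of a Riemannian manifold into pairwise equidistant closed smooth submanifolds. These may be disconnected, and their dimension may vary from one to another. Isometric actions of compact groups, Riemannian submersions and isoparametric foliations give examples. A function is \emph{basic} if it is constant on the fibers.

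Suppose $M$ is compact and homogeneous. Let $\RR[M]$ be the algebra spanned by the eigenfunctions of the Laplacian $\Delta$, and let $\B(\sigma)\subset\RR[M]$ consist of the basic elements. A \emph{Laplacian algebra} is a unital subalgebra of $\RR[M]$ preserved by $\Delta$. Extending the spherical case \cite{LR18,MR20}, Lin, Mendes and Radeschi \cite{LMR} proved that if $M$ is \emph{normal} homogeneous, then every manifold submetry has basic mean curvature. They deduced:
\begin{enumerate}[(I)]
\item Every manifold submetry is \emph{algebraic}: finitely many basic eigenfunctions separate its fibers.
\item The map $\sigma\mapsto\B(\sigma)$ is a bijection from manifold submetries (viewed as partitions) to Laplacian algebras.
\end{enumerate}
This article concerns metrics that are not normal.

Let a compact connected Lie group $G$ act transitively on $M$. Fix an invariant inner product on $\g$, and let $\mu\colon T^*M\to\g$ be the moment map. We identify a metric with its cometric $H(v)=|v|^2$, so that the invariant metrics form an open cone in the space $\V$ of $G$-invariant quadratic forms on $T^*M$. A symmetric $G$-equivariant map $c\colon\g\to\g$ acts by a scalar $c_i$ on each simple ideal $\g_i$, and defines
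\[H_c=\langle c\mu,\mu\rangle\in\V .\]
Let $\N\subset \V$ be the space of these forms. The normal metrics are the $H_c$ with $c$ positive definite. By a theorem of Kostant \cite{Kostant}, every $G$-naturally reductive metric is of the form $H_c$, with $c$ possibly indefinite. The \emph{geodesic orbit} metrics, whose geodesics are all orbits of one-parameter subgroups of $G$, are the positive definite elements of a subspace $\GO$ with $\N\subset\GO\subset\V$.

Call a subset of a finite-dimensional vector space \emph{thin} if it lies in a countable union of Lipschitz hypersurfaces. Thin sets are meager and have measure zero. ``Almost every'' will mean ``outside a thin set''.

\begin{maintheorem}\label{A}
Every manifold submetry from $(M,H_c)$ has basic mean curvature, and (I) and (II) hold, in each of the following cases.
\begin{enumerate}[(a)]
\item $H_c$ is a metric with all $c_i\geq0$. No sign condition is imposed on the center of $\g$.
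\item $H_c$ is a metric outside a certain thin subset of $\N$.
\end{enumerate}
\end{maintheorem}

Part (a) contains the main theorems of \cite{LMR}, with a finite-dimensional proof of the mean curvature statement. It also covers every Berger sphere $S^{2n+1}=\mathrm U(n+1)/\mathrm U(n)$: evaluating on a covector that annihilates the Hopf direction shows that $c_1>0$. Berger spheres with long fibers have some negative curvature, so they are neither normal homogeneous nor quotients of normal homogeneous spaces. The earlier result on them closest to ours is that one-dimensional Riemannian foliations of Berger $3$-spheres are homogeneous \cite{MS}. Part (b) covers, up to scale, all but countably many quaternionic Berger spheres $S^{4n+3}$.

For more general metrics we prove a weaker form of (I). Call $\sigma$ \emph{weakly algebraic} if its fibers are the level sets of a map $M\to\RR^k$ with components in $\RR[M]$. The fibers are then real algebraic varieties, and $X$ is homeomorphic to a semi-algebraic set.

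\begin{maintheorem}\label{B}
In each of the following cases, the fibers of $\sigma\colon (M,H)\to X$ are equidistant for every $G$-normal metric, and $\sigma$ is weakly algebraic.
\begin{enumerate}[(a)]
\item $H$ is a metric outside a certain thin subset of $\GO$, and $\sigma$ is any manifold submetry.
\item $H$ is a metric outside a certain thin subset of $\V$, and $\sigma$ is a smooth Riemannian submersion, or the quotient map of a regular Riemannian foliation with compact leaves, or a manifold submetry with $\dim X=1$.
\end{enumerate}
\end{maintheorem}

In particular, for almost every left-invariant metric on a compact connected Lie group, all Riemannian submersions are weakly algebraic. The word ``weakly'' cannot be dropped, and Theorem \ref{A} does not extend to all, or to almost all, homogeneous metrics:

\begin{maintheorem}\label{C}
A left-invariant metric on $\mathrm{SU}(2)$ satisfies (I) if and only if it is a Berger metric (possibly round). Every other left-invariant metric admits a Riemannian submersion onto $S^2$ with no non-constant basic eigenfunction.
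\end{maintheorem}

These submersions are due to Mainkar and Schmidt \cite{MS}; we only add the computation of their basic eigenfunctions. We also record that a theorem of Hashimoto \cite{Hashimoto} answers \cite[Question 2]{LMR}, so that all algebras in (II) are finitely generated.

\begin{mainproposition}\label{D}
Every Laplacian algebra on a compact homogeneous space is finitely generated.
\end{mainproposition}

\subsection*{Open questions}
We have not been able to remove the thin sets from the algebraicity statements, nor the restriction on $\sigma$ from Theorem \ref{B}(b). The following therefore remain open.

\begin{question}
Does every manifold submetry from every compact naturally reductive space have basic mean curvature?
\end{question}

\begin{question}
Is every manifold submetry from every compact homogeneous space weakly algebraic?
\end{question}

The equidistance statement of Theorem \ref{B} does have exceptions (Remark \ref{R:exception}), so the second question needs a different method.

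\subsection*{Overview of the proofs}\

{\bf Theorem \ref{A}(a):} The Jacobian of the normal exponential map of a fiber, along a geodesic, is an entire function of time. Its real zeros are the focal times, which are basic. It can also have non-real zeros, as the study of Berger spheres in \cite{ABI} shows. We prove that these disappear when time is translated to infinity along a sequence of recurrence times. The limit is determined by the focal times, and recurrence carries this information back to time zero. The positivity argument that locates the zeros is modeled on the theory of adapted complex structures \cite{LS,Szoke}.

{\bf Theorems \ref{A}(b) and \ref{B}:} Suppose two covectors with the same image in $X$ have different lengths for a second invariant metric $Q$. We show that this can happen for only countably many metrics on each line $H+\RR Q$. For homogeneous geodesics, the parameter on the line is a critical value of one of countably many semi-algebraic functions. In the cases of Theorem \ref{B}(b), pairs of covectors with the same image form a closed Legendrian manifold, and we use the classical fact that nearby Legendrians are joined by Reeb chords. When no such pair exists, $\sigma$ is also a submetry for $Q$, and Theorem \ref{A}(a) applies.

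\section{Preliminaries}

\subsection{Invariant metrics}
Let $\pi\colon T^*M\to M$ be the projection and $\theta$ the Liouville form. Write $\eta\cdot v$ for the infinitesimal action of $\eta\in\g$ at $v\in T^*M$. This vector field has Hamiltonian $\langle\mu,\eta\rangle$. The geodesic flow $\phi_t$ of a metric $H$ is the Hamiltonian flow of $H/2$, and it preserves $\mu$. We put $\gamma_v(t)=\pi(\phi_tv)$. For $H=H_c$,
\begin{equation}\label{flow}
\phi_t v=\exp(t\,c\mu(v))\,v .
\end{equation}
The space $\GO$ consists of the forms whose Hamiltonian vector field is everywhere tangent to the $G$-orbits in $T^*M$.

All invariant metrics have proportional volume densities. Hence the Laplacian $\Delta_H$ depends linearly on $H$.

For $P\in\V$ and $z=(v,w)\in T^*M\times T^*M$ we write
\[\wt P(z)=P(v)-P(w).\]

\subsection{Manifold submetries}
Let $\sigma\colon M\to X$ be a manifold submetry, and let $L_p$ be the fiber through $p$. We identify vectors and covectors using the metric. Two covectors are \emph{related} if they are normal to the same fiber and have the same image under $d\sigma$. We use the following facts.
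\begin{enumerate}[(S1)]
\item A geodesic normal to one fiber is normal to all the fibers it meets. If $w$ is normal to $L_q$ at $q$ and $p\in L_q$, then some covector at $p$ is related to $w$. If $v,w$ are related, then $|v|=|w|$ and $\sigma\circ\gamma_v=\sigma\circ\gamma_w$ on all of $\RR$. If $\dim X=1$, this curve runs around the circle $X$ or bounces between the ends of the interval $X$. See \cite[Section 3]{MR20}.
\item On the open set $M_{\reg}$ formed by the fibers of maximal dimension, the components of the fibers form a smooth foliation. There is an open dense saturated set $M^\circ\subset M_{\reg}$ on which $\sigma$ is a smooth Riemannian submersion onto a manifold. See \cite[Appendix B]{MR20} and \cite{KL22,LW24}.
\item A fiber in $M_{\reg}$ has the same focal times, with multiplicities, in the directions of related covectors. See \cite[Section 6]{LMR}.
\end{enumerate}
The submetry has \emph{basic mean curvature} if the mean curvature vectors at any two points of a fiber in $M_{\reg}$ are related. For a normal covector $v$ over $M^\circ$, let $\kappa(v)$ be its value on the mean curvature vector of the fiber. By continuity and density, $\sigma$ has basic mean curvature if and only if $\kappa(v)=\kappa(w)$ for all related $v,w$ over $M^\circ$.

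\subsection{Laplacian algebras}
The following results do not require a normal metric.

\begin{theorem}[{\cite[Sections 2--5]{LMR}}]\label{LMR}
Let $M$ carry a $G$-invariant metric.
\begin{enumerate}[(a)]
\item $\RR[M]$ is the algebra of $G$-finite functions, so it is the same for all invariant metrics. It is finitely generated.
\item If $\sigma$ has basic mean curvature, then $\sigma$ is algebraic and $\B(\sigma)$ is a Laplacian algebra.
\item $\sigma\mapsto\B(\sigma)$ is a bijection from manifold submetries with basic mean curvature to Laplacian algebras.
\item For each Laplacian algebra $A$ there is an $A$-linear projection $\RR[M]\to A$.
\end{enumerate}
\end{theorem}

Thus (I) and (II) hold as soon as all manifold submetries have basic mean curvature.

\begin{proof}[Proof of Proposition \ref{D}]
By Theorem \ref{LMR}(d), $A$ is a direct summand of $\RR[M]$ as an $A$-module, hence a pure subalgebra. By \cite{Hashimoto}, a pure subalgebra of a finitely generated algebra over a Noetherian ring is finitely generated.
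\end{proof}

\section{Jacobi determinants at large times}

In this section we prove Theorem \ref{A}(a). Let $H=H_c$ be a metric with all $c_i\geq0$. Fix $v\in T_p^*M$, and put
\[m=\mu(v),\qquad \xi=cm,\qquad E=T_v(T^*M),\qquad \lambda=d\mu_v\colon E\to\g .\]
The symplectic form satisfies $\omega(\eta\cdot v,\delta)=\langle\eta,\lambda\delta\rangle$. Let $V=\ker d\pi\subset E$, a Lagrangian subspace.

The maps $\exp(-t\xi)\circ\phi_t$ form the Hamiltonian flow of $\frac12\langle c(\mu-m),\mu-m\rangle$, and they fix $v$. Their differentials at $v$ are $A_t=e^{tB}$, where
\[B\delta=(c\lambda\delta)\cdot v,\qquad \omega(B\delta,\delta')=\langle c\lambda\delta,\lambda\delta'\rangle .\]
Equivariance gives $\lambda(\eta\cdot v)=[\eta,m]$. Since $\ad_m\circ\, c=\ad_\xi$, it follows that $\lambda B=-\ad_\xi\lambda$.

Decompose $\lambda=\lambda_0+\lambda_1$ according to the orthogonal, $c$-invariant splitting $\g=\ker\ad_\xi\oplus\operatorname{im}\ad_\xi$. The image of $\ad_\xi$ lies in the sum of the $\g_i$ with $c_i\neq0$. Therefore
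\begin{equation}\label{pos}
c\ \text{ is positive definite on }\operatorname{im}\ad_\xi .
\end{equation}
This is the only use of the hypothesis $c_i\geq0$.

Put $B_j\delta=(c\lambda_j\delta)\cdot v$. Then $\omega(B_j\delta,\delta')=\langle c\lambda_j\delta,\lambda_j\delta'\rangle$ and $\lambda B_j=-\ad_\xi\lambda_j$. Hence $\lambda B_0=0$ and $\lambda_0B_1=0$, so $B_0^2=B_0B_1=B_1B_0=0$. Consequently
\begin{equation}\label{At}
A_t=e^{tB_1}(1+tB_0),\qquad
e^{tB_1}\delta=\delta+\big(c\,(1-e^{-t\ad_\xi})\ad_\xi^{-1}\lambda_1\delta\big)\cdot v .
\end{equation}

For a Lagrangian subspace $W\subset E$, define
\[D_W(t)=\det\big(d\pi\circ A_t|_W\colon W\to T_pM\big)\]
with respect to any real bases. This is an entire function of exponential type. It vanishes at $t\in\CC$ exactly when $A_{-t}V_\CC\cap W_\CC\neq0$.

\begin{lemma}\label{strip}
There is $\varepsilon>0$, independent of $W$, such that $D_W$ has no zeros with $0<|\operatorname{Im}t|<\varepsilon$.
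\end{lemma}
\begin{proof}
Consider the Hermitian form $h(\delta)=i\omega(\delta,\bar\delta)$ on $E_\CC$. It vanishes on $V_\CC$ and $W_\CC$, and it is preserved by real symplectic maps. If $C$ is one of $B,B_1$ and $\delta_\tau=e^{-i\tau C}\delta$, then
\begin{equation}\label{dh}
\tfrac{d}{d\tau}h(\delta_\tau)=2\,\omega(C\delta_\tau,\bar\delta_\tau).
\end{equation}
On $V\cong T_p^*M$, the form $\omega(B\delta,\delta)$ equals $H(\delta)$, which is positive definite. So there is $\varepsilon>0$ with $h(A_{-i\tau}\delta)\neq0$ for all non-zero $\delta\in V_\CC$ and $0<|\tau|<\varepsilon$. For real $s$, the vector $A_{-s-i\tau}\delta$ has the same value of $h$, so it is not in $W_\CC$.
\end{proof}

By a \emph{trigonometric polynomial} we mean a finite linear combination of functions $e^{iat}$ with $a\in\RR$.

\begin{lemma}\label{limit}
Suppose $t_n\to\infty$ and $\exp(t_n\xi)\to1$. There are real constants $a_n\neq0$ such that $a_nD_W(t+t_n)$ converges, locally uniformly on $\CC$, to a non-zero trigonometric polynomial with only real zeros.
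\end{lemma}
\begin{proof}
The curve $u\mapsto(1+uB_0)W$ in the Lagrangian Grassmannian is rational, so it has a limit $W_\infty$ as $u\to\infty$. This limit is invariant under all $1+tB_0$. By \eqref{At}, $e^{t_nB_1}\to1$, so $W_n=A_{t_n}W$ converges to $W_\infty$.

The function $D_W(t+t_n)$ is a non-zero multiple of $D_{W_n}(t)$. If we choose convergent bases, then $D_{W_n}\to D_{W_\infty}$. The limit is non-zero by Lemma \ref{strip}. Since $1+tB_0$ is unipotent on $W_\infty$,
\[D_{W_\infty}(t)=\det\big(d\pi\circ e^{tB_1}|_{W_\infty}\big),\]
which is a trigonometric polynomial by \eqref{At}.

Suppose it vanishes at $s+i\tau$ with $\tau\neq0$. Then $e^{-(s+i\tau)B_1}\delta\in (W_\infty)_\CC$ for some non-zero $\delta\in V_\CC$. The function $u\mapsto h(e^{-iuB_1}\delta)$ vanishes at $0$ and at $\tau$, and it is non-decreasing by \eqref{pos} and \eqref{dh}. So its derivative at $0$ vanishes, and \eqref{pos} gives $\lambda_1\delta=0$. Hence $B_1\delta=0$. Thus $\delta$ lies in $V_\CC\cap(W_\infty)_\CC$ and is fixed by every $e^{tB_1}$. This forces $D_{W_\infty}\equiv0$, a contradiction.
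\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(a)]
Let $v_1,v_2$ be non-zero related covectors normal to a fiber $L=\sigma^{-1}(x)\subset M^\circ$. We must show that $\kappa(v_1)=\kappa(v_2)$. Apply the constructions above at $v_j$, with $\xi_j=c\mu(v_j)$ and with $W$ the tangent space of the conormal bundle $\nu L$. Call the resulting function $D_j$. Since $\exp(-t\xi_j)$ is an isometry, $D_j(t)$ is a constant multiple of the Jacobian of $\pi\circ\phi_t\colon\nu L\to M$ at $v_j$.

The real zeros of $D_j$ are $0$, with order $\operatorname{codim}L$, and the focal times, with order equal to their multiplicity. By (S3) and Lemma \ref{strip}, the ratio $R=D_1/D_2$ is holomorphic and has no zeros on a strip $|\operatorname{Im}t|<\varepsilon$.

We claim that, for real $t$ with $\gamma_{v_j}(t)\in M^\circ$,
\begin{equation}\label{logder}
R'(t)/R(t)=\kappa(\phi_tv_2)-\kappa(\phi_tv_1).
\end{equation}
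By continuity we may assume that $t$ is not a zero of the $D_j$. Identify $\nu L$ with $L\times T_x^*X$, so that $v_j=(p_j,\zeta)$. By (S1), $\sigma\circ\pi\circ\phi_t$ depends only on the second factor, and so defines a map $e_t\colon T_x^*X\to X$. The differential of $\pi\circ\phi_t$ at $v_j$ is therefore block triangular. Its Jacobian is the product of the Jacobian of $e_t$ at $\zeta$, which does not depend on $j$, and the Jacobian $f_j(t)$ at $p_j$ of the map $p\mapsto\pi\phi_t(p,\zeta)$ from $L$ to the fiber over $e_t(\zeta)$. The first variation of volume gives $f_j'/f_j=-\kappa(\phi_tv_j)$, which proves \eqref{logder}.

Since $G\times G$ is compact, there are $t_n\to\infty$ with $\exp(t_n\xi_j)\to1$ for both $j$. Let $D_{1,\infty}$ and $D_{2,\infty}$ be the limits given by Lemma \ref{limit}. By Hurwitz's theorem they have the same zeros in the strip, with the same orders, and they have no other zeros. Hadamard's factorization theorem gives $D_{1,\infty}=e^{at+b}D_{2,\infty}$. Here $a$ is real, because both functions are real on $\RR$. A non-zero trigonometric polynomial is bounded on $\RR$ and does not tend to zero at either end, so $a=0$.

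It follows that suitable constant multiples of $R(t+t_n)$ converge to a non-zero constant, uniformly on a small circle around $0$ that avoids the zeros of $D_{2,\infty}$. These functions are holomorphic inside the circle, so $R'(t_n)/R(t_n)\to0$. On the other hand, $\phi_{t_n}v_j\to v_j$ by \eqref{flow}. Thus \eqref{logder} applies at $t_n$ for large $n$, and in the limit it gives $\kappa(v_1)=\kappa(v_2)$.
\end{proof}

\section{Changing the metric}

Given a manifold submetry from $(M,H)$, call a form $P\in\V$ \emph{basic} if $P(v)=P(w)$ for all related $v,w$. The basic forms are a subspace of $\V$ containing $H$. The next lemma is proved by a comparison argument from the theory of viscosity solutions, which needs no information about the singular fibers beyond (S1).

\begin{lemma}\label{change}
If $Q\in\V$ is basic and positive definite, then the fibers of $\sigma$ are equidistant for the metric $Q$.
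\end{lemma}
\begin{proof}
Let $d$ and $d_Q$ be the distances of $H$ and $Q$. Fix a fiber $L$, and put
\[f=d_Q(\cdot,L),\qquad F(x)=\max_{L_x}f .\]
The function $F$ is basic and continuous, vanishes on $L$, and satisfies $F\geq f$. It suffices to show that $F\leq af$ for each $a>1$, because then $f=F$ is basic.

Otherwise $F-af$ has a positive maximum at some $q\notin L$. Choose $q'\ne q$ close to $q$ on a shortest $Q$-segment from $q$ to $L$. For a suitable constant, $\varphi=a\,d_Q(\cdot,q')+\mathrm{const}$ satisfies $\varphi\geq F$, with equality at $q$, and $\varphi$ is smooth near $q$. The covector $w=d\varphi_q$ has $Q(w)=a^2$. It is normal to $L_q$, since $F$ is constant on $L_q$.

For small $r>0$ let $y=\gamma_w(-r)$, and set
\[\Psi(x)=F(q)+\frac{d(x,y)^2-d(q,y)^2}{2r}.\]
Then $\Psi$ and $\varphi$ agree to first order at $q$. As $r\to0$, the Hessian of $\Psi$ tends uniformly to $+\infty$ on a fixed small ball around $q$, and $\Psi$ tends uniformly to $+\infty$ outside it. Hence $\Psi\geq F$ on $M$ for small $r$.

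Choose $p\in L_q$ with $f(p)=F(q)$, and a covector $v$ at $p$ related to $w$. By (S1), $y'=\gamma_v(-r)$ lies in $L_y$, and $d(p,y')=d(q,y)$. For any $x\in M$, equidistance provides $\hat x\in L_x$ with $d(\hat x,y)\leq d(x,y')$. Therefore
\[f(x)\leq F(\hat x)\leq\Psi(\hat x)\leq f(p)+\frac{d(x,y')^2-d(p,y')^2}{2r}.\]
The right side is smooth near $p$, equals $f$ at $p$, and has differential $v$ there. Since $f$ is $1$-Lipschitz for $d_Q$, we get $Q(v)\leq1<a^2=Q(w)$. This contradicts the assumption that $Q$ is basic.
\end{proof}

\section{Homogeneous geodesics}

We now give the first of two criteria for a form to be basic. Realize $M$ as an orbit in a representation of $G$, and embed $T^*M$ in $M\times\g$ by $(\pi,\mu)$. Then $T^*M$, the action, $\mu$ and all elements of $\V$ are semi-algebraic. We use standard facts about such objects from \cite{BCR}.

\begin{proposition}\label{sard}
For each non-zero $P\in\V$ there is a set $\E_P\subset\V$ with the following properties.
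\begin{enumerate}[(a)]
\item $\E_P$ is a countable union of semi-algebraic sets, each of which meets every line parallel to $P$ in a finite set.
\item If $H\in\GO\setminus\E_P$ is a metric, then $P$ is basic for every manifold submetry from $(M,H)$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\eta=(\eta_1,\eta_2)\in\g\oplus\g$ and $z=(v,w)$, put
\[\mu^\eta(z)=\langle\mu(v),\eta_1\rangle-\langle\mu(w),\eta_2\rangle .\]
Let $T\subset G\times G$ be a torus with Lie algebra $\mathfrak t$. Define $Z_T$ as the set of pairs $(H,z)\in\V\times(T^*M\times T^*M)$ such that
\begin{enumerate}[(i)]
\item $\wt H(z)=0$ and $\wt P(z)\neq0$;
\item $\mu^\eta(z)=0$ for all $\eta\in\mathfrak t$;
\item $d\wt H_z=d\mu^\eta_z$ for some $\eta\in\mathfrak t$.
\end{enumerate}
The projection of $Z_T$ to $\V$ is semi-algebraic, and it depends only on the conjugacy class of $T$. There are countably many such classes. Let $\E_P$ be the union of the projections.

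(a) Suppose the projection of $Z_T$ meets a line $H_s=H_0+sP$ in an infinite set. Then it contains an interval of that line. On a smaller interval, semi-algebraic choice gives a $C^1$ curve $z(s)$ with $(H_s,z(s))\in Z_T$. Differentiating the identity $\wt H_s(z(s))=0$ gives
\[\wt P(z(s))+d\wt H_s(z'(s))=0 .\]
By (ii), each function $\mu^\eta$ with $\eta\in\mathfrak t$ vanishes along the whole curve. So the second term is zero by (iii), and this contradicts (i).

(b) Let $H\in\GO$ be a metric, and suppose $z=(v,w)$ is a related pair with $\wt P(z)\neq0$. We show that $(H,z)\in Z_T$ for some $T$. Condition (i) holds. Write $\phi_tv=\exp(t\xi_1)v$ and $\phi_tw=\exp(t\xi_2)w$, and let $T$ be the closure of the one-parameter group generated by $\xi=(\xi_1,\xi_2)$. Then (iii) holds with $\eta=2\xi$.

To check (ii), let $L$ be the fiber through $\pi(v)$. For small $r>0$, the basic function $f=d(\cdot,L)$ is smooth near $p=\gamma_v(r)$ and $q=\gamma_w(r)$, with differentials $\phi_rv/|v|$ and $\phi_rw/|v|$. By (S1), the equation $f(g_1p)=f(g_2q)$ holds for $(g_1,g_2)=\exp(t\xi)$, and hence for all $(g_1,g_2)\in T$. Differentiate it in the direction of $\eta\in\mathfrak t$. Since $\phi_r$ preserves $\mu$, the result is $\mu^\eta(z)=0$.
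\end{proof}

By (a), the set $\E_P$ meets any subspace containing $P$ in a countable union of semi-algebraic sets of positive codimension. This intersection is thin in that subspace.

\section{Closed Legendrians}

Our second criterion applies to all invariant metrics. Fix a normal metric $Q$. On $T^*M\times T^*M$ minus the zero section, consider
\[\rho(v,w)=\sqrt{Q(v)+Q(w)},\qquad k=\wt Q/\rho .\]
The hypersurface $S=\{\rho=1\}$ is a closed contact manifold, with contact form $\alpha=\theta_1-\theta_2$, where $\theta_j$ is the Liouville form of the $j$-th factor. Its Reeb flow is the Hamiltonian flow of $\rho$.

The Hamiltonian flow $\psi_\tau$ of $k$ preserves $\rho$. Since $k$ is homogeneous of degree one, $\psi_\tau$ also preserves $\alpha$, and its generator $Y$ satisfies $\alpha(Y)=k$. Both $\rho$ and $k$ are functions of $Q(v)$ and $Q(w)$. So, by \eqref{flow}, both flows move each point within its $(G\times G)$-orbit.

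\begin{lemma}\label{chord}
Let $\iota\colon\Sigma\to S$ be a Legendrian immersion of a closed manifold, with $b=\max|\wt Q\circ\iota|>0$. For every Legendrian immersion $\iota'$ sufficiently $C^1$-close to $\iota$, there is $z\in\iota(\Sigma)$ such that $|\wt Q(z)|\geq b/2$ and the $(G\times G)$-orbit of $z$ meets $\iota'(\Sigma)$.
\end{lemma}
\begin{proof}
Replacing $k$ by $-k$ if necessary, assume $\max k\circ\iota=b$. We use the Legendrian neighborhood theorem \cite[Theorem 6.2.2]{Geiges}, applied after pulling $\alpha$ back to the normal bundle of $\iota$. It gives a neighborhood $U\times(-\varepsilon,\varepsilon)$ of the zero section in $J^1\Sigma=T^*\Sigma\times\RR$, and a local diffeomorphism $\Phi$ from it to $S$, which extends $\iota$ and satisfies $\Phi^*\alpha=dy-\theta_\Sigma$. Here $y$ is the coordinate on $\RR$, and $\Phi$ maps the $y$-lines to Reeb orbits.

A Legendrian immersion $C^1$-close to $\iota$ has the form $\Phi\circ j^1u\circ\chi$, where $u$ is a small function and $\chi$ is a diffeomorphism of $\Sigma$. For small $\tau$, write $\psi_\tau\circ\iota=\Phi\circ j^1u_\tau\circ\chi_\tau$. Since $\alpha(Y)=k$ and $\theta_\Sigma$ vanishes at the zero section,
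\[u_\tau\circ\chi_\tau=\tau\,k\circ\iota+O(\tau^2).\]
Fix $\tau>0$ for which the error is at most $\tau b/8$. If $\iota'$ is close enough to $\iota$, then its function $u'$ satisfies $|u'|\leq\tau b/8$.

Let $\chi_\tau(x)$ be a maximum point of $u_\tau-u'$, and put $z=\iota(x)$. The maximum value is at least $\tau b-\tau b/4$ and at most $\tau k(z)+\tau b/4$. Hence $k(z)\geq b/2$. At the maximum point, $j^1u_\tau$ and $j^1u'$ differ only in the $y$-coordinate. Thus the Reeb orbit of $\psi_\tau(z)$ meets $\iota'(\Sigma)$.
\end{proof}

\begin{proposition}\label{leg}
Let $\mathcal F_Q$ be the set of $H\in\V$ for which there is a Legendrian immersion $\iota$ of a closed manifold into $S$ with $\wt H\circ\iota\equiv0$ and $\wt Q\circ\iota\not\equiv0$. Then $\mathcal F_Q$ is thin.
\end{proposition}
\begin{proof}
There are countably many closed manifolds up to diffeomorphism, so we may fix $\Sigma$. The space $C^1(\Sigma,S)$ is metrizable and separable; fix a metric on it. For $j\in\mathbb N$, consider the Legendrian immersions $\iota$ for which $b\geq2/j$ and Lemma \ref{chord} holds in the ball of radius $1/j$ around $\iota$. Cover this set by countably many subsets $\mathcal L$ of diameter less than $1/j$. It suffices to show that the forms $H$ with $\wt H\circ\iota\equiv0$ for some $\iota\in\mathcal L$ lie on one Lipschitz graph.

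Choose a complement of $\RR Q$ in $\V$, with norm $\|P\|=\max |P|/Q$. Let $H=P+sQ$ and $H'=P'+s'Q$ correspond to $\iota,\iota'\in\mathcal L$, and take $z$ from Lemma \ref{chord}. Since $\wt H'$ is $(G\times G)$-invariant, both $\wt H$ and $\wt H'$ vanish at $z$. Therefore
\[|s-s'|/j\leq|s-s'|\,|\wt Q(z)|=|\wt P(z)-\wt P'(z)|\leq\|P-P'\| .\]
So $s$ is a Lipschitz function of $P$ on this set, and it extends to a Lipschitz function on the whole complement.
\end{proof}

\section{The proofs of Theorems \ref{A}(b), \ref{B} and \ref{C}}

\begin{proof}[Proof of Theorem \ref{A}(b)]
Let $P\in\N$ be the squared norm of the component of $\mu$ in $[\g,\g]$. If $P=0$, the $c_i$ do not affect $H_c$ and part (a) applies. Otherwise we exclude the thin set $\N\cap\E_P$.

Let $H=H_c\notin\E_P$ be a metric, and let $\sigma$ be a manifold submetry from $(M,H)$. By Proposition \ref{sard}, $P$ is basic. Choose $s\geq0$ with all $c_i+s\geq0$. The metrics $H'=H+sP$ and $H''=H+(s+1)P$ are basic, and they satisfy the hypothesis of part (a). By Lemma \ref{change}, the fibers of $\sigma$ define a manifold submetry for each of them.

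By part (a) and Theorem \ref{LMR}(b), the algebra $\B(\sigma)$ separates the fibers and is preserved by $\Delta_{H'}$ and $\Delta_{H''}$. It is therefore preserved by
\[\Delta_H=(s+1)\Delta_{H'}-s\Delta_{H''}.\]
Theorem \ref{LMR}(c) gives a manifold submetry $\sigma'$ from $(M,H)$ with basic mean curvature and $\B(\sigma')=\B(\sigma)$. This algebra separates the fibers of both maps, so $\sigma$ and $\sigma'$ have the same fibers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Choose normal metrics $Q_1,\dots,Q_r$ spanning $\N$. It suffices to show that each $Q_j$ is basic. Indeed, every normal metric is then basic, so the fibers are equidistant for it by Lemma \ref{change}. By Theorem \ref{A}(a), they are the level sets of finitely many eigenfunctions of that metric, and these lie in $\RR[M]$.

For (a), exclude the thin set $\GO\cap\bigcup_j\E_{Q_j}$ and apply Proposition \ref{sard}.

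For (b), exclude the thin set $\bigcup_j\mathcal F_{Q_j}$, and fix $Q=Q_j$. We construct a Legendrian immersion of a closed manifold into $S$ whose image consists of related pairs and contains each non-zero related pair up to a real multiple. Then $\wt H$ vanishes on this image. Since $H\notin\mathcal F_Q$, so does $\wt Q$, which means that $Q$ is basic. Identify $(v,w)$ with the covector $(v,-w)$ of $M\times M$, so that $\alpha$ becomes the Liouville form.

If $\sigma$ is a smooth Riemannian submersion, the related pairs form the conormal bundle of the closed submanifold $\{(p,q):\sigma(p)=\sigma(q)\}$. We take its intersection with $S$.

For a regular Riemannian foliation with compact leaves, the holonomy groups are finite, and the holonomy groupoid is a closed manifold immersed in $M\times M$ (see \cite{MM}). Two normal covectors are related exactly when they correspond under the holonomy of a path in a leaf. So the related pairs form the image of the conormal bundle of this immersion, and we take its unit sphere bundle.

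Finally let $\dim X=1$. Take a fiber $L\subset M^\circ$, which is a hypersurface. Let $K\cong L$ be the set of its unit conormal covectors that point in a chosen direction of $X$. By (S1), the geodesics starting in $K$ all project to one periodic curve, so $\phi_\ell(K)=K$ for some $\ell>0$. The map
\[(v,w,t)\mapsto(\phi_tv,\phi_tw)\]
descends from $K\times K\times\RR$ to the mapping torus of $\phi_\ell\times\phi_\ell$, a closed manifold of dimension $2\dim M-1$. It is an immersion because the flow is transverse to $K$. It annihilates $\alpha$, because $\theta$ vanishes on $\phi_t(K)$ and equals $1$ on the generator of the flow. Its radial projection to $S$ is thus a Legendrian immersion. Every non-constant geodesic normal to the fibers crosses $L$, so each non-zero related pair occurs up to a real multiple.
\end{proof}

\begin{remark}\label{R:exception}
Let $G=\mathrm U(2)$ act on the round $S^3$, and let $\sigma$ be the distance from a point. The $G$-normal metrics are non-round Berger metrics, so their unit spheres at that point are not round. Hence the fibers of $\sigma$ are not equidistant for any of them, and the thin sets in Theorem \ref{B} are not empty.
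\end{remark}

\begin{proof}[Proof of Theorem \ref{C}]
Diagonalize the cometric with respect to a bi-invariant one. If two eigenvalues agree, the metric is a Berger metric and Theorem \ref{A}(a) applies.

Otherwise, scale so that the middle eigenvalue is $1$. The difference of the two cometrics has signature $(-,0,+)$, so it vanishes on a plane. Normalizing the bi-invariant metric suitably, we obtain left-invariant vector fields $E_1,E_2,Z$ with $[Z,E_1]=E_2$ and $[Z,E_2]=-E_1$, such that the plane is the annihilator of $Z$ and
\[H=E_1^2+E_2^2+2aE_1Z+bZ^2 .\]
Here $a\neq0$, because the eigenvalues are distinct. On the annihilator of $Z$ the form $H$ equals $E_1^2+E_2^2$, which is invariant under the flow of $Z$. So the Hopf fibration by the orbits of $Z$ is a Riemannian submersion.

If $Zf=0$, then
\[\Delta f=-(E_1^2+E_2^2)f-a(E_1Z+ZE_1)f=-(E_1^2+E_2^2)f-aE_2f .\]
The operator $E_1^2+E_2^2$ commutes with $Z$. If $f$ is also an eigenfunction, applying $Z$ therefore gives $0=ZE_2f=-E_1f$. Then $0=ZE_1f=E_2f$, and $f$ is constant.
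\end{proof}

\end{document}
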